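\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dL}{d_{\mathcal{L}}}
\newcommand{\dLip}{d_{\mathrm{Lip}}}
\DeclareMathOperator{\tr}{tr}

\title[Quantitative marked length spectrum rigidity]
{A short proof of quantitative marked length spectrum rigidity for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butt proved that a closed negatively curved surface whose marked length spectrum
is within a factor $1\pm\eps$ of that of a hyperbolic metric admits a smooth
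diffeomorphism to the hyperbolic surface with derivative bounds
$1\pm C\eps^{1/8}$. We give a short proof, based on a single averaging formula
in Minkowski space. It also improves the exponent to $1/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed surface and let $\mathcal{C}$ be the set of nontrivial free
homotopy classes of loops in $M$. If $g$ is a negatively curved metric on $M$,
each $c\in\mathcal{C}$ contains exactly one closed geodesic. Its length
$\LL_g(c)$, as a function of $c$, is the \emph{marked length spectrum} of $g$.
By theorems of Otal \cite{Otal} and Croke \cite{Croke}, two such metrics with
the same marked length spectrum are isometric.

The corresponding stability problem is to compare $g$ and $g_0$ knowing only
that
\begin{equation}\label{eq:MLS}
1-\eps\leq\frac{\LL_g(c)}{\LL_{g_0}(c)}\leq 1+\eps
\qquad\text{for all } c\in\mathcal{C}.
\end{equation}
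For metrics that are already close in a $C^k$ topology, there are estimates of
Guillarmou--Lefeuvre \cite{GL} and Guillarmou--Knieper--Lefeuvre \cite{GKL}.
For two hyperbolic metrics, Thurston \cite{Thurston} expressed the optimal
one-sided Lipschitz constant in terms of length ratios, and
Alessandrini--Liu--Papadopoulos--Su \cite{ALPS} used Fenchel--Nielsen
coordinates to show that the length spectrum and Teichm\"uller distances are
comparable on the thick part of Teichm\"uller space. Butt obtained estimates for
negatively curved $g$ and locally symmetric $g_0$, first in dimension at least
three \cite{Butt22} and then for surfaces \cite[Theorem 1.1]{Butt25}. We give a
simpler proof of the last result, in the following stronger form.

\begin{thm}\label{thm:main}
Given $G\geq2$, $\kappa<0$, $i_0>0$ and $0<a\leq b$, there is a constant
$C=C(G,\kappa,i_0,a,b)$ with the following property. On a smooth closed
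orientable surface $M$ of genus $G$, consider a metric $g_0$ of constant
curvature $\kappa$ and a $C^2$ metric $g$ with curvature in $[-b^2,-a^2]$ and
injectivity radius at least $i_0$. If \eqref{eq:MLS} holds with
$0<\eps\leq1/4$, then some smooth diffeomorphism $F:M\to M$ homotopic to the
identity satisfies
\[
1-C\eps^{1/3}\leq\frac{\Vert DF(v)\Vert_{g_0}}{\Vert v\Vert_g}\leq1+C\eps^{1/3}
\]
for all nonzero $v\in TM$. The same bounds hold for $F^{-1}$, with $g$ and $g_0$
exchanged.
\end{thm}

\begin{rem}
In \cite{Butt25} the exponent is $1/8$, the range is
$\eps\leq\eps_0(\kappa,i_0,a,b)$, and $C$ depends on the same five parameters.
Our last step uses compactness in moduli space, so it gives no formula for $C$
in terms of these parameters.
\end{rem}

\subsection*{Strategy of the proof}
As in \cite{Butt25}, we pass through the hyperbolic metric $g_1=e^{-2u}g$, and
we start from the same classical results on entropy and area
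(Section \ref{sec:setup}). The simplifications are in the two comparisons that
follow, which make up the body of that paper.

To compare $g$ with $g_1$, we apply the mean value inequality to $u$ on one
small ball (Section \ref{sec:conf}). This takes the place of the gradient
estimate and the level set argument of \cite[Section 3]{Butt25}, and it accounts
for the better exponent.

To compare $g_1$ with $g_0$, Butt cuts the surfaces into pants, hexagons and
triangles, estimates stretch and twist maps on the pieces, and then smooths at
vertices and along edges. We do not cut the surface at all
(Section \ref{sec:hyp}). A hyperbolic metric assigns to each element of
$\pi_1(M)$ a vector in Minkowski space, and the inner products of these vectors
are explicit functions of lengths. We write each point of the hyperboloid as a
linear combination of the vectors of one metric, and substitute those of the
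other. The resulting map is smooth from the outset, and the norm of its
derivative is a smooth function of finitely many lengths.

Two ideas here are borrowed. Representing axes by traceless matrices and
computing with trace identities is classical; see \cite{Fenchel}. Deforming an
equivariant map with a partition of unity is familiar from the
Ehresmann--Thurston--Weil principle; see \cite{Weil,BG}. We prove what we need
of both.

\section{Setup and outline of the proof}\label{sec:setup}

For negatively curved metrics $g,g'$ on $M$, define
\[
\dL(g,g')=\sup_{c\in\mathcal{C}}
\left|\log\frac{\LL_{g'}(c)}{\LL_g(c)}\right|,
\qquad
\dLip(g,g')=\inf_F\,\sup_{v\neq0}
\left|\log\frac{\Vert DF(v)\Vert_{g'}}{\Vert v\Vert_g}\right|,
\]
where $F$ ranges over smooth diffeomorphisms homotopic to the identity. These
are finite pseudometrics, unchanged when both arguments are pulled back by the
same diffeomorphism. Closed geodesics minimize length in their classes, so
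$\dL\leq\dLip$. After exponentiating and enlarging $C$, Theorem \ref{thm:main}
follows from the estimate
\begin{equation}\label{eq:goal}
\dLip(g,g_0)\leq C\eps^{1/3}.
\end{equation}

Multiplying both metrics by $|\kappa|$, we may assume $\kappa=-1$; from now on
\emph{hyperbolic} means of curvature $-1$. It is also enough to prove
\eqref{eq:goal} for smooth $g$ and $0<\eps\leq1/2$. Indeed, a $C^2$ metric as in
the theorem is a $C^2$ limit, hence a $\dLip$ limit, of smooth metrics
satisfying the hypotheses with $(i_0/2,a/2,2b,2\eps)$ in place of
$(i_0,a,b,\eps)$. (In negative curvature, the injectivity radius is half the
length of the shortest noncontractible loop.)

By uniformization, $g=e^{2u}g_1$ with $u$ smooth and $g_1$ hyperbolic. Write $A$
for total area, so that $A(g_0)=A(g_1)=4\pi(G-1)$, and let $\mu$ be the area
measure of $g_1$ normalized to have mass one. We quote three facts about smooth
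negatively curved metrics on $M$.
\begin{enumerate}
\item (Margulis \cite{Margulis}.) The topological entropy of the geodesic flow
is
\[
h(g)=\lim_{t\to\infty}\frac1t\log\#\{c\in\mathcal{C}:\LL_g(c)\leq t\}.
\]
It equals $1$ for a hyperbolic metric.
\item (Katok \cite[Corollary 2.4]{Katok}.) If $g=e^{2u}g_1$ with $g_1$
hyperbolic, then $\int_Me^u\,d\mu\geq1/h(g)$.
\item (Croke--Dairbekov \cite[Theorem 1.1]{CD}.) If $\LL_g\leq\LL_{g'}$, then
$A(g)\leq A(g')$.
\end{enumerate}
The lower bound in \eqref{eq:MLS} and (1) give $h(g)\leq(1-\eps)^{-1}$, so
$\int e^u\,d\mu\geq1-\eps$ by (2). The upper bound and (3), with
$g'=(1+\eps)^2g_0$, give $\int e^{2u}\,d\mu=A(g)/A(g_0)\leq(1+\eps)^2$.
Therefore
\begin{equation}\label{eq:L2}
\int_M(e^u-1)^2\,d\mu\leq(1+\eps)^2-2(1-\eps)+1\leq5\eps.
\end{equation}

In Section \ref{sec:conf} we turn \eqref{eq:L2} into a uniform bound on $u$,
which controls both $\dLip(g,g_1)$ and $\dL(g_1,g_0)$. In Section \ref{sec:hyp}
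we bound $\dLip(g_1,g_0)$ by a multiple of $\dL(g_1,g_0)$.

\section{Bounding the conformal factor}\label{sec:conf}

\begin{prop}\label{prop:conf}
The injectivity radius of $g_1$ is at least $ai_0$, and
$\Vert u\Vert_{C^0}\leq C_1\eps^{1/3}$ for some $C_1=C_1(G,i_0,a,b)$.
\end{prop}

\begin{proof}
Balls, areas and the Laplacian are those of $g_1$. We begin, as in
\cite{Butt25}, with the maximum principle for the curvature equation
\[
\Delta u=|K_g|e^{2u}-1.
\]
Evaluating at a minimum and at a maximum of $u$ gives $1/b\leq e^u\leq1/a$.
Hence $\LL_{g_1}\geq a\LL_g\geq2ai_0$, which is the first assertion. The same
bounds give $|\Delta u|\leq b^2/a^2$ and $|u|\leq(1+b)|e^u-1|$. By
\eqref{eq:L2}, the latter implies
\begin{equation}\label{eq:uL2}
\int_Mu^2\,dA\leq20\pi G(1+b)^2\eps.
\end{equation}

Fix $p\in M$ and $0<r<ai_0$. For $0<t\leq r$, let $m(t)$ be the average of $u$
over the circle $\partial B(p,t)$. By the divergence theorem,
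\[
|m'(t)|=\frac{1}{2\pi\sinh t}\left|\int_{B(p,t)}\Delta u\,dA\right|
\leq\frac{b^2}{a^2}\tanh\frac t2\leq\frac{b^2t}{2a^2}.
\]
So each $m(t)$, and thus the average of $u$ over $B(p,r)$, is within
$b^2r^2/(4a^2)$ of $u(p)$. This ball has area at least $\pi r^2$. Bounding the
average by Cauchy--Schwarz and \eqref{eq:uL2}, we get
\[
|u(p)|\leq\frac{b^2r^2}{4a^2}+\frac{(1+b)\sqrt{20G\eps}}{r}.
\]
Now take $r=ai_0\,\eps^{1/6}$.
\end{proof}

\section{Comparing two hyperbolic metrics}\label{sec:hyp}

What remains is the following version of \cite[Theorem 4.1]{Butt25}.

\begin{thm}\label{thm:hyp}
Given $s,\Lambda>0$, there is $C_2=C_2(G,s,\Lambda)$ such that
\[
\dLip(\sigma,\sigma')\leq C_2\,\dL(\sigma,\sigma')
\]
whenever $\sigma,\sigma'$ are hyperbolic metrics on $M$, the injectivity radius
of $\sigma$ is at least $s$, and $\dL(\sigma,\sigma')\leq\Lambda$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:hyp}]
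Proposition \ref{prop:conf} gives $\dLip(g,g_1)\leq C_1\eps^{1/3}$, and
\eqref{eq:MLS} gives $\dL(g,g_0)\leq2\eps$. Hence
$\dL(g_1,g_0)\leq(C_1+2)\eps^{1/3}$. Applying Theorem \ref{thm:hyp} to
$(g_1,g_0)$ with $s=ai_0$ and $\Lambda=C_1+2$, we obtain
\[
\dLip(g,g_0)\leq\dLip(g,g_1)+\dLip(g_1,g_0)
\leq\bigl(C_1+C_2(C_1+2)\bigr)\eps^{1/3},
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{Lengths as inner products}
Let $V$ be the space of traceless real $2\times2$ matrices, with the form
$\langle X,Y\rangle=\frac12\tr(XY)$ of signature $(2,1)$. We take $\HH$ to be
one sheet of the hyperboloid $\langle x,x\rangle=-1$. The group
$\mathrm{PSL}_2(\R)$ acts linearly on $V$ by conjugation. This action preserves
the form and restricts to the usual action on $\HH$.

Let $\Gamma=\pi_1(M)$. For each hyperbolic metric $\sigma$, identify the
universal cover of $(M,\sigma)$ isometrically with $\HH$, and let
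$\rho_\sigma:\Gamma\to\mathrm{PSL}_2(\R)$ be the action by deck transformations.
Set $\LL_\sigma(1)=0$. If $A\in\mathrm{SL}_2(\R)$ is a lift of
$\rho_\sigma(\alpha)$, then $(\tr A)^2=2+2\cosh\LL_\sigma(\alpha)$. Define
\[
v_\sigma(\alpha)=(\tr A)(A-A^{-1})\in V.
\]
This vector does not depend on the lift, is nonzero for $\alpha\neq1$, and
satisfies
\begin{equation}\label{eq:equiv}
v_\sigma(\gamma\alpha\gamma^{-1})=\rho_\sigma(\gamma)\cdot v_\sigma(\alpha).
\end{equation}

\begin{lem}\label{lem:gram}
The vectors $v_\sigma(\alpha)$ span $V$, and for all $\alpha,\beta\in\Gamma$,
\begin{equation}\label{eq:gram}
\langle v_\sigma(\alpha),v_\sigma(\beta)\rangle
=2\cosh\LL_\sigma(\alpha\beta)-2\cosh\LL_\sigma(\alpha\beta^{-1}).
\end{equation}
\end{lem}

\begin{proof}
The span is nonzero and $\rho_\sigma(\Gamma)$-invariant. If it were not $V$,
then it or its orthogonal complement would be an invariant line. The cocompact
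group $\rho_\sigma(\Gamma)$ would then preserve a point of $\HH$, a point at
infinity, or a geodesic, which is impossible.

Let $A,B$ be lifts of $\rho_\sigma(\alpha),\rho_\sigma(\beta)$. Since
$B+B^{-1}=(\tr B)I$, and since inversion preserves traces in
$\mathrm{SL}_2(\R)$, we have
\begin{align*}
\tr A\,\tr B&=\tr(AB)+\tr(AB^{-1}),\\
\langle A-A^{-1},B-B^{-1}\rangle&=\tr(AB)-\tr(AB^{-1}).
\end{align*}
The product of these two identities is \eqref{eq:gram}.
\end{proof}

\subsection{Constructing the diffeomorphism}

\begin{prop}\label{prop:local}
For every hyperbolic metric $\sigma_*$ there are a finite set $W\subset\Gamma$
and constants $\eta,C>0$ with the following property. Put
$\lambda(\sigma)=(\LL_\sigma(w))_{w\in W}\in\R^W$, and let $U$ be the set of
hyperbolic metrics with $|\lambda(\sigma)-\lambda(\sigma_*)|_\infty<\eta$. Then
\[
\dLip(\sigma,\sigma')\leq C\,|\lambda(\sigma)-\lambda(\sigma')|_\infty
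\qquad\text{for all }\sigma,\sigma'\in U.
\]
In particular, on $U\times U$ the function $\dLip$ is bounded, and is at most a
constant times $\dL$.
\end{prop}

\begin{proof}
Abbreviate $\rho_{\sigma_*}(\gamma)\cdot x$ to $\gamma x$. By Lemma
\ref{lem:gram}, there are $\alpha_1,\alpha_2,\alpha_3\in\Gamma$ such that the
$v_{\sigma_*}(\alpha_i)$ form a basis of $V$. Let $x_i$ denote the coordinates
of $x\in V$ in this basis. Since $M$ is compact, there is
$\varphi\in C_c^\infty(\HH)$ with
$\sum_{\gamma\in\Gamma}\varphi(\gamma^{-1}x)=1$ for all $x\in\HH$. For any
hyperbolic metric $\sigma$, define $P_\sigma:\HH\to V$ by
\begin{equation}\label{eq:P}
P_\sigma(x)=\sum_{\gamma\in\Gamma}\varphi(\gamma^{-1}x)
\sum_{i=1}^3(\gamma^{-1}x)_i\,v_\sigma(\gamma\alpha_i\gamma^{-1}).
\end{equation}
The sum is locally finite, so $P_\sigma$ is smooth. Reindexing and using
\eqref{eq:equiv} gives
$P_\sigma(\gamma x)=\rho_\sigma(\gamma)\cdot P_\sigma(x)$. When
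$\sigma=\sigma_*$, each inner sum equals $x$ by \eqref{eq:equiv}, so
$P_{\sigma_*}(x)=x$.

Fix a closed ball $B\subset\HH$ whose translates $\gamma B$ cover $\HH$. On a
neighborhood of $B$, formula \eqref{eq:P} reads
$P_\sigma(x)=\sum_{\alpha\in S}c_\alpha(x)v_\sigma(\alpha)$, where the finite
set $S\subset\Gamma$ and the smooth functions $c_\alpha$ do not depend on
$\sigma$. Let $W=\{\alpha\beta^{\pm1}:\alpha,\beta\in S\}$. For a unit tangent
vector $\xi$ at a point $x\in B$, put
\[
N=-\langle P_\sigma(x),P_\sigma(x)\rangle,\qquad
Q=\langle P_\sigma(x),DP_\sigma(\xi)\rangle,\qquad
R=\langle DP_\sigma(\xi),DP_\sigma(\xi)\rangle.
\]
By \eqref{eq:gram}, each of these has the form
$\sum_{w\in W}f_w(\xi)\cosh\lambda_w$, where $\lambda=\lambda(\sigma)$ and the
$f_w$ are smooth and independent of $\sigma$. These expressions define $N,Q,R$
as smooth functions of $(\lambda,\xi)\in\R^W\times T^1B$. At
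$\lambda=\lambda(\sigma_*)$ we have $N=R=1$. Since $T^1B$ is compact, we can
choose $\eta>0$ so that $N,R\geq1/2$ whenever
$|\lambda-\lambda(\sigma_*)|_\infty\leq\eta$.

Now let $\sigma\in U$. Then $\langle P_\sigma,P_\sigma\rangle<0$ on $B$, and by
equivariance on all of $\HH$. As $\HH$ is connected, for one choice of sign
\[
F_\sigma=\pm\frac{P_\sigma}{\sqrt{-\langle P_\sigma,P_\sigma\rangle}}
\]
is a smooth equivariant map $\HH\to\HH$. Differentiating gives
$\pm DF_\sigma(\xi)=N^{-1/2}DP_\sigma(\xi)+N^{-3/2}Q\,P_\sigma(x)$, and so
\begin{equation}\label{eq:DF}
\Vert DF_\sigma(\xi)\Vert^2=\frac RN+\frac{Q^2}{N^2}>0
\qquad\text{for }\xi\in T^1B.
\end{equation}
By equivariance, $F_\sigma$ descends to a map $(M,\sigma_*)\to(M,\sigma)$ which
induces the identity on $\Gamma$, and is therefore homotopic to the identity. By
\eqref{eq:DF} it is a local diffeomorphism, hence a covering. Being surjective
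on $\pi_1$, it is a diffeomorphism.

The function $\frac12\log(R/N+Q^2/N^2)$ is smooth on the product of the closed
cube $|\lambda-\lambda(\sigma_*)|_\infty\leq\eta$ with $T^1B$. It is thus
$C$-Lipschitz in $\lambda$ for some $C$ independent of $\xi$. Every unit vector
of $(M,\sigma_*)$ lifts to $T^1B$, so for $\sigma,\sigma'\in U$ and all nonzero
$v\in TM$,
\[
\left|\log\frac{\Vert DF_{\sigma'}(v)\Vert_{\sigma'}}
{\Vert DF_\sigma(v)\Vert_\sigma}\right|
\leq C\,|\lambda(\sigma)-\lambda(\sigma')|_\infty.
\]
The diffeomorphism $F_{\sigma'}\circ F_\sigma^{-1}$ now gives the stated bound.
The last assertion follows because $\lambda$ is bounded on $U$ and
$|t-t'|\leq\max(t,t')\,|\log(t/t')|$ for $t,t'>0$.
\end{proof}

\subsection{Uniformity of the constant}
Let $\mathcal{T}$ be the Teichm\"uller space of hyperbolic metrics on $M$ modulo
diffeomorphisms homotopic to the identity. Each length
$\sigma\mapsto\LL_\sigma(c)$ is continuous on $\mathcal{T}$. We use two standard
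compactness facts.
\begin{enumerate}
\item[(i)] (Mumford \cite{Mumford}.) A sequence of hyperbolic metrics on $M$
with injectivity radii at least $s>0$ has a subsequence which converges in
$\mathcal{T}$ after pulling back by suitable diffeomorphisms.
\item[(ii)] (See \cite[Section 3]{Kerckhoff}.) There are finitely many classes
in $\mathcal{C}$ whose total length is a proper function on $\mathcal{T}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
If the theorem fails, there are pairs $(\sigma_n,\sigma_n')$ satisfying its
hypotheses with
\begin{equation}\label{eq:contra}
\dLip(\sigma_n,\sigma_n')>n\,\dL(\sigma_n,\sigma_n').
\end{equation}
By (i), after passing to a subsequence and pulling back each pair by a
diffeomorphism, $\sigma_n\to\sigma_*$ in $\mathcal{T}$. Since
$\LL_{\sigma_n'}\leq e^\Lambda\LL_{\sigma_n}$, by (ii) we may also assume
$\sigma_n'\to\sigma_*'$. Let $U$ and $U'$ be the sets that Proposition
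\ref{prop:local} attaches to $\sigma_*$ and $\sigma_*'$. For large $n$ we have
$\sigma_n\in U$ and $\sigma_n'\in U'$, so
\[
\dLip(\sigma_n,\sigma_n')\leq\dLip(\sigma_n,\sigma_*)
+\dLip(\sigma_*,\sigma_*')+\dLip(\sigma_*',\sigma_n')
\]
is bounded. By \eqref{eq:contra}, $\dL(\sigma_n,\sigma_n')\to0$. Hence
$\LL_{\sigma_n'}(c)\to\LL_{\sigma_*}(c)$ for every $c$, and for large $n$ both
$\sigma_n$ and $\sigma_n'$ lie in $U$. But on $U\times U$, the function $\dLip$
is at most a fixed multiple of $\dL$. This contradicts \eqref{eq:contra}.
\end{proof}

\end{document}
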